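\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{prob}{Problem}

\theoremstyle{remark}
\newtheorem{ex}{Example}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\NN}{\mathbb{N}}

\begin{document}

\title{Avoiding ``bad'' cycles using only Ramsey's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a finite state machine walks around the cycles of a directed hypergraph and declares some of them ``bad''. How much Ramsey theory do you need in order to tell whether hypergraphs with no bad cycles can have arbitrarily large chromatic number?

Brady characterized the machines for which they can, using the structural Ramsey theorem for posets with a linear extension. We prove the full characterization from the classical finite Ramsey theorem and the pigeonhole principle. The same argument reproves the Ramsey theorem for posets, without the Hales--Jewett theorem, the Graham--Rothschild theorem, or the partite construction.
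\end{abstract}

\maketitle

\section{Setup}

Notation: we write $[n] = \{1, \dots, n\}$, and an $r$-coloring is a map to $[r]$. The one result of Ramsey theory that we use is Ramsey's theorem \cite{ramsey}: for all $p,q,r$ there is an $N$ such that, for any $r$-coloring of the $p$-subsets of $[N]$, some $q$-subset has all of its $p$-subsets the same color. The definitions in this section are those of Brady \cite{brady}.

\begin{defn} A \emph{$k$-uniform directed hypergraph} $\cH$ consists of a vertex set $V$ and a set of \emph{edges}, each a $k$-tuple $e = (e_1, \dots, e_k)$ of distinct vertices. Its \emph{chromatic number} $\chi(\cH)$ is the least number of colors with which $V$ can be colored so that no edge is monochromatic.
\end{defn}

\begin{defn} A \emph{$k$-machine} $\cM = (S,f,\cB)$ consists of a finite set $S$ of states, a set $f(s,(i,j)) \subseteq S$ for each $s \in S$ and $i,j \in [k]$, and a set $\cB \subseteq S \times S$. A \emph{move} of $\cM$ on $\cH$ leads from $(e_i,s)$ to $(e_j,t)$, where $e$ is an edge and $t \in f(s,(i,j))$. An \emph{$\cM$-bad cycle} is a closed walk traced out by zero or more moves leading from some $(v,s)$ to $(v,t)$, with $(s,t) \in \cB$. If there is none, then $\cH$ is \emph{$\cM$-good}.
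\end{defn}

\begin{prob} For which machines $\cM$ is the chromatic number of $\cM$-good hypergraphs unbounded?
\end{prob}

The answer is Theorem 6 of \cite{brady}, which is Theorem \ref{general} below. The proof in \cite{brady} obtains its hypergraphs by quoting the Ramsey theorem for posets with a linear extension, and that is where the difficulty lies. We know of three routes to the quoted theorem (see \cite{survey} for the history). Ne\v{s}et\v{r}il and R\"odl \cite{acyclic} start from the Ramsey theorem for ordered relational structures and iterate the partite construction. Paoli, Trotter, and Walker \cite{ptw}, followed by Fouch\'e \cite{fouche} and Soki\'c \cite{sokic}, combine the product and dual Ramsey theorems. The most direct route, due to Ma\v{s}ulovi\'c \cite{masulovic} (see also \cite{hubicka}), encodes posets by parameter words and quotes the Graham--Rothschild theorem \cite{gr}, which contains both Ramsey's theorem and the Hales--Jewett theorem. Here all of this is replaced by Ramsey's theorem and Lemma \ref{split}, a pigeonhole argument.

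\section{Warm up: chains}

An \emph{ordered poset} is a finite set with a partial order $\preceq$ and a total order $\le$ extending it. An \emph{embedding} is a map which preserves and reflects both orders. Fix ordered posets $A,B$ and embeddings $a_1, \dots, a_k : A \to B$. Our vertices will be copies of $A$, and our edges will be copies of $B$.

\begin{defn} Let $X$ be a finite set with a \emph{height} function $h : X \to \NN$. A \emph{copy} of an ordered poset $Q$ in $X$ is any map $g : Q \to X$ such that $b < c$ implies $h(g(b)) < h(g(c))$. The \emph{points} of $g$ are the elements of its image. Each copy $e$ of $B$ gives $k$ copies $e_i = e \circ a_i$ of $A$.

A \emph{system} is a set $E$ of copies of $B$ in such an $X$. It is \emph{$r$-Ramsey} if, for every $r$-coloring of the copies of $A$ in $X$, there is an $e \in E$ such that $e_1, \dots, e_k$ have the same color.
\end{defn}

\begin{defn} Given a system $E$, draw an \emph{arc} from $e(b)$ to $e(c)$ whenever $e \in E$ and $b \prec c$. Write $x \sqsubseteq y$ if a path of zero or more arcs leads from $x$ to $y$. Arcs strictly increase height, so $\sqsubseteq$ is a partial order.

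A copy $g$ (of $A$ or of $B$) \emph{separates} the pair $(x,y)$ if $x = g(b)$ and $y = g(c)$ with $b \not\preceq c$. A \emph{conflict} of $E$ is a pair $(x,y)$ which is separated by some $e \in E$ even though $x \sqsubseteq y$. Its \emph{span} is the interval $[h(x),h(y)]$.
\end{defn}

Our goal is an $r$-Ramsey system with no conflicts. Ramsey's theorem gets us started.

\begin{prop}\label{start} For every $r$ there is an $r$-Ramsey system. If $(B,\preceq)$ is a chain, then this system has no conflicts.
\end{prop}
\begin{proof} Take $N$ from Ramsey's theorem with $p = |A|$ and $q = |B|$, let $X = [N]$ with $h(x) = x$, and let $E$ consist of all copies of $B$. Copies of $A$ and $B$ correspond to the $p$-subsets and $q$-subsets of $[N]$, so $E$ is $r$-Ramsey. If $B$ is a chain, then every separated pair $(x,y)$ has $h(x) > h(y)$, so it isn't a conflict.
\end{proof}

\begin{ex} Let $A$ be a two-element antichain, let $B = \{1 < 2 < 3\}$ with $1 \prec 3$ as its only strict relation, and let $a_1, a_2$ have images $\{1,2\}, \{2,3\}$. In the system above, $(2,4)$ is a conflict: the copy $(2,3,4)$ draws an arc from $2$ to $4$, while the copy $(1,2,4)$ separates them.

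To repair this, we can split each of the points $2$ and $4$ into many clones, labeled $1, \dots, n$. Copies which separate $(2,4)$ must use two different labels, and all other copies through $2$ and $4$ must use equal labels. Arcs between these clones now preserve the label, so they join no separated pair.
\end{ex}

\section{The general case}

The same repair works in general, as long as we start with a shortest span and also split the points lying between the two ends of each conflict.

\begin{lem}\label{split} Let $E$ be an $r$-Ramsey system, and let $J$ be a shortest span of a conflict of $E$. Then there is an $r$-Ramsey system $E'$ such that every span of a conflict of $E'$ is a span of a conflict of $E$, and is different from $J$.
\end{lem}
\begin{proof} Let $D$ be the set of conflicts of $E$ with span $J$. A copy has at most one point of each height, so it separates at most one member of $D$. For $d = (x,y) \in D$, put $I_d = \{z \mid x \sqsubseteq z \sqsubseteq y\}$. We claim that
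\begin{equation}\label{ends}
\text{if $e \in E$ separates $d = (x,y) \in D$, then $x$ and $y$ are the only points of $e$ in $I_d$.}
\end{equation}
Indeed, write $x = e(b)$ and $y = e(c)$, and suppose that $z = e(m)$ is a third such point. Then $h(x) < h(z) < h(y)$, so by the choice of $J$ neither $(x,z)$ nor $(z,y)$ is a conflict. This gives $b \preceq m \preceq c$, contradicting $b \not\preceq c$. In particular, such an $e$ draws no arc with both ends in $I_d$.

\medskip
\emph{The new system.} Let $R$ be the number of $r$-colorings of the copies of $A$ in $X$, and let $n = R|D| + 1$. For $z \in X$ and $u \in [n]^D$, define
\[
z^u = \big(z,\ (u_d)_{d \,:\, z \in I_d}\big).
\]
So $z^u$ is a clone of $z$ which carries a \emph{$d$-label} $u_d$ for each $d$ with $z \in I_d$, and forgets the other coordinates of $u$. Let $X'$ be the set of all clones, with $h(z^u) = h(z)$.

For a copy $g$ in $X$, let $g^u$ be the copy $b \mapsto g(b)^u$ in $X'$. Call $u,w \in [n]^D$ \emph{$d$-neighbors} if they differ in coordinate $d$ and nowhere else. If $g$ separates $d = (x,y) \in D$ and $u,w$ are $d$-neighbors, let $g^{u,w}$ be $g^u$ with the point $y^u$ replaced by $y^w$. The \emph{lifts} of $g$ are
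\begin{itemize}
\item all of the copies $g^u$, if $g$ separates no member of $D$;
\item all of the copies $g^{u,w}$ with $u,w$ being $d$-neighbors, if $g$ separates $d \in D$.
\end{itemize}
Let $E'$ be the set of lifts of members of $E$.

\medskip
\emph{Its conflicts.} Erasing labels preserves heights and takes members of $E'$ to members of $E$, so it takes conflicts to conflicts with the same span. It remains to rule out the span $J$. A conflict of $E'$ with span $J$ must have the form $(x^u,y^w)$, where $d = (x,y) \in D$ and $u_d \ne w_d$. A path of arcs from $x^u$ to $y^w$ visits only clones of points of $I_d$, and these all carry a $d$-label. By \eqref{ends}, each arc of the path is drawn by a lift of a member of $E$ which doesn't separate $d$, and within such a lift all $d$-labels agree. So the $d$-label is constant along the path, contradicting $u_d \ne w_d$.

\medskip
\emph{Its colorings.} Let $\varphi$ be an $r$-coloring of the copies of $A$ in $X'$. Each $u \in [n]^D$ gives an $r$-coloring $\varphi_u(v) = \varphi(v^u)$ of the copies $v$ of $A$ in $X$. Call $u$ \emph{$d$-isolated} if no $d$-neighbor $w$ of $u$ has $\varphi_w = \varphi_u$. Each of the $n^{|D|-1}$ lines of $[n]^D$ in direction $d$ contains at most $R$ vectors which are $d$-isolated. Since $|D| R\, n^{|D|-1} < n^{|D|}$, we can fix a vector $u$ which has, for every $d \in D$, a $d$-neighbor $w(d)$ with $\varphi_{w(d)} = \varphi_u$.

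This singles out one lift $L(g)$ of each copy $g$ of $A$ or $B$, namely $g^{u,w(d)}$ if $g$ separates $d \in D$, and $g^u$ otherwise. We claim that
\begin{equation}\label{commute}
\varphi(L(e)_i) = \varphi(L(e_i)) \qquad \text{for all $e \in E$ and $i \in [k]$.}
\end{equation}
Since $a_i$ is an embedding, $e_i$ separates a pair exactly when $e$ separates it and both of its entries are points of $e_i$. So if $e$ separates no member of $D$, then $L(e)_i = (e_i)^u = L(e_i)$. If $e$ separates $d = (x,y) \in D$, there are three cases.
\begin{itemize}
\item If $y$ is not a point of $e_i$, then again $L(e)_i = (e_i)^u = L(e_i)$.
\item If $x$ and $y$ are both points of $e_i$, then $L(e)_i = (e_i)^{u,w(d)} = L(e_i)$.
\item If $y$ is a point of $e_i$ and $x$ is not, then by \eqref{ends} every point $z \ne y$ of $e_i$ lies outside $I_d$, and so has $z^u = z^{w(d)}$. Thus $L(e)_i = (e_i)^{w(d)}$, while $L(e_i) = (e_i)^u$. These have the same color, because $\varphi_{w(d)} = \varphi_u$.
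\end{itemize}
This proves \eqref{commute}. As $E$ is $r$-Ramsey, there is an $e \in E$ such that the coloring $v \mapsto \varphi(L(v))$ is constant on $e_1, \dots, e_k$. Then $L(e) \in E'$, and by \eqref{commute}, $\varphi$ is constant on $L(e)_1, \dots, L(e)_k$.
\end{proof}

\begin{cor}\label{free} For every $r$ there is an $r$-Ramsey system with no conflicts.
\end{cor}
\begin{proof} The conflicts of the system in Proposition \ref{start} have finitely many spans. Each application of Lemma \ref{split} removes at least one span and creates none.
\end{proof}

Now we return to machines, and to Brady's criterion.

\begin{defn} An \emph{order system} $(\sim,\preceq,\le)$ on a set consists of an equivalence relation $\sim$, a partial order $\preceq$ on its classes, and a total order $\le$ on its classes which extends $\preceq$. We compare elements by comparing their classes. An order system on $S \times [k]$ is \emph{compatible} with $\cM = (S,f,\cB)$ if
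\begin{itemize}
\item[(a)] $t \in f(s,(i,j))$ implies $(s,i) \preceq (t,j)$;
\item[(b)] its restrictions to the sets $S \times \{i\}$ all give the same order system on $S$;
\item[(c)] in this order system on $S$, $s \preceq t$ implies $(s,t) \notin \cB$.
\end{itemize}
\end{defn}

\begin{thm}[Brady]\label{general} Let $\cM = (S,f,\cB)$ be a $k$-machine. The $\cM$-good $k$-uniform directed hypergraphs have unbounded chromatic number exactly when some order system on $S \times [k]$ is compatible with $\cM$. Otherwise, their chromatic numbers are at most the number of order systems on $S$.
\end{thm}
\begin{proof} For necessity and the bound we follow \cite{brady}. Suppose that $\cH$ is $\cM$-good and that $\chi(\cH)$ exceeds the number of order systems on $S$. Reachability by moves is a preorder on $V \times S$. Let $\sim$ be mutual reachability, let $\preceq$ be the resulting partial order on the classes, and let $\le$ be a linear extension of $\preceq$. Color each vertex $v$ by the order system that $S$ inherits from $\{v\} \times S$. Some edge $e$ is monochromatic, and we pull our order system back to $S \times [k]$ along $(s,i) \mapsto (e_i,s)$. Then (a) holds by the definition of a move, (b) holds because $e$ is monochromatic, and (c) holds because $\cH$ has no $\cM$-bad cycle starting at $e_1$.

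For sufficiency, take a compatible order system, and consider the ordered posets $A = S/{\sim}$ and $B = (S \times [k])/{\sim}$. We write elements in place of their classes. By (b), the maps $a_i(s) = (s,i)$ are embeddings. To keep the vertices of each edge distinct, we also append a new element $*$ to $A$ and new elements $*_1 < \dots < *_k$ to $B$, last in $\le$ and $\preceq$-incomparable with everything else, and we set $a_i(*) = *_i$. The $a_i$ are still embeddings.

Given $r$, take the system $E$ from Corollary \ref{free}. Let $\cH$ have the edges $(e_1, \dots, e_k)$ for $e \in E$, and let its vertices be the copies of $A$ which occur in these edges. Since $E$ is $r$-Ramsey, $\chi(\cH) > r$.

To see that $\cH$ is $\cM$-good, attach to each pair $(v,s)$ the point $v(s) \in X$. A move from $(e_i,s)$ to $(e_j,t)$ has $e_i(s) \sqsubseteq e_j(t)$, by (a). So if a sequence of moves leads from $(v,s)$ to $(v,t)$, then $v(s) \sqsubseteq v(t)$. Writing $v = e_i$ with $e \in E$, this says that $e(s,i) \sqsubseteq e(t,i)$. As there are no conflicts, we get $(s,i) \preceq (t,i)$, and so $(s,t) \notin \cB$ by (c).
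\end{proof}

\section{Application to the Ramsey theory of posets}

The theorem which was an input in \cite{brady} comes out of our argument as a by-product.

\begin{cor} For all ordered posets $A,B$ and every $r$, there is an ordered poset $C$ with the following property. For every $r$-coloring of the embeddings $A \to C$, there is an embedding $e : B \to C$ such that $e \circ a$ has the same color for all embeddings $a : A \to B$.
\end{cor}
\begin{proof} Let $a_1, \dots, a_k$ be all of the embeddings $A \to B$ (if there are none, take $C = B$), and let $E$ be given by Corollary \ref{free}. Let $C$ be $(X,\sqsubseteq)$, totally ordered by height with ties broken arbitrarily. Since there are no conflicts, each $e \in E$ is an embedding of $B$ into $C$. Given a coloring of the embeddings $A \to C$, color any other copies of $A$ arbitrarily, and use the fact that $E$ is $r$-Ramsey.
\end{proof}

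\subsection*{Acknowledgement} The necessity argument and the translation from machines to ordered posets are Brady's \cite{brady}. The plan of removing the obstructions to transitivity in stages, shortest first, and then taking a transitive closure is that of Ne\v{s}et\v{r}il and R\"odl \cite{acyclic}, whose ``bad quasicycles'' correspond to our conflicts. Giving a point one label for each obstruction that contains it is an idea from work on extending partial automorphisms: it was used for cliques by Hodkinson and Otto \cite{hodkinson-otto}, and for cycles by Hubi\v{c}ka, Kone\v{c}n\'y, and Ne\v{s}et\v{r}il \cite{eppa}. Finding two labels which induce the same coloring is a standard use of the pigeonhole principle, familiar from Shelah's proof of the Hales--Jewett theorem \cite{shelah}. What we have not seen elsewhere is that such a labeling preserves the Ramsey property, and so can take the place of the partite construction.

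\end{document}
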